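# Hypergraphic Rounding and Vertex Prices for Bounded-Degree Steiner Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

The Steiner tree problem can be approximated within $\ln 4+\varepsilon\approx1.39$. When the vertices carry degree bounds, however, the best known cost guarantee has been $2$ since 2007, even if the bounds may be exceeded by a constant factor.

We close this gap. For every fixed $\varepsilon>0$, we give a randomized polynomial-time algorithm that finds a Steiner tree in which every vertex $v$ has degree at most $(1+\varepsilon)b_v+O_\varepsilon(1)$. Its expected cost is at most $\ln4+\varepsilon$ times that of a cheapest Steiner tree obeying the bounds $b_v$.

We start from the rounding of Goemans, Olver, Rothvoß and Zenklusen, which restores a hypergraphic LP solution after each contraction by deleting a matroid basis. Since the LP is never solved again, their potential function controls all degrees as well as the cost. Some vertices still become overloaded, and relieving one can overload others. Using vertex prices that are fixed before the rounding begins, we show that the entire cascade of repairs is cheap.

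## 1 Introduction

In the bounded-degree Steiner tree problem, we must connect a set of terminals as cheaply as possible while using at most $b_v$ edges at each vertex $v$. It is one of the basic problems of network design with side constraints. Even deciding feasibility contains the Hamiltonian path problem, so algorithms are judged by two criteria. An $(\alpha,\beta(b))$-approximation returns a tree with degrees at most $\beta(b_v)$ that costs at most $\alpha$ times as much as the best tree obeying the bounds.

For spanning trees the picture is complete. Fürer and Raghavachari [FR94] came within one of the optimal maximum degree in the absence of costs, and did so for Steiner trees too. Könemann and Ravi [KR02] handled costs through Lagrangian vertex prices. Goemans [Goe06] obtained a $(1,b+2)$-approximation, and Singh and Lau [SL15] a $(1,b+1)$-approximation. For spanning trees, then, a slight violation of the bounds allows the same cost guarantee as in the unconstrained problem.

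For Steiner trees, Ravi et al. [RMR+01] lost a logarithmic factor in both criteria. Lau, Naor, Salavatipour and Singh [LNSS09] gave a $(2,2b+3)$-approximation. This was improved to $(2,2b+2)$ by Louis and Vishnoi [LV10] and to $(2,b+3)$ by Lau and Singh [LS13]. These three algorithms round the undirected cut relaxation, whose integrality gap is $2$.

Without degree bounds, the factor $2$ was beaten long ago by Zelikovsky [Zel93]. The best published ratio is $\ln4+\varepsilon$, due to Byrka, Grandoni, Rothvoß and Sanità [BGRS13]. Goemans, Olver, Rothvoß and Zenklusen [GORZ12] attained it relative to the hypergraphic relaxation, and Traub and Zenklusen [TZ25] by local search. To our knowledge, no algorithm with a cost factor bounded below $2$ was known to keep the degrees within $O(b_v)$.

We give a randomized
$$\bigl(\ln4+\varepsilon,\ (1+\varepsilon)b+O_\varepsilon(1)\bigr)\text{-approximation}$$
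for arbitrary graphs, nonnegative costs and nonuniform bounds. When the bounds are constant, the violation is an additive constant. For large bounds we do not obtain a purely additive violation, so the degree guarantee of [LS13] remains the stronger one.

The rounding scheme and its harmonic potential are taken from [GORZ12]. Our bound on the LP value adapts the random witness trees of [BGRS13] and the decomposition of Borchers and Du [BD97]. The algorithm of [LS13] serves as a final step. The main new ingredient is a proof that the rounded solution can be repaired at negligible cost and with almost no additional degree.

## 2 Discussion of results and techniques

### 2.1 The component-based LP with degree constraints

The input is a graph $G=(V,E)$ with terminals $R$, costs $c\ge0$ and integer bounds $b_v\ge1$. We assume that some Steiner tree obeys the bounds. Let $T^*$ be a cheapest one, and let $\mathrm{opt}=c(T^*)$. We write $H(j)=1+\frac12+\dots+\frac1j$, with $H(0)=0$, and $z^+=\max\{z,0\}$.

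Fix a rational $0<\eta\le\frac14$ and an integer $s$ with $(1+H(s))/s\le\eta^2$. Put
$$k=s^{s+1},\qquad \sigma_v=\eta^2b_v+5+2H(s).$$
Constants hidden in $O(1)$ depend only on $\eta$.

Our components record how they are routed in $G$. A *component* $Q$ consists of a tree on a set of terminals, whose at most $k$ edges are called *links*, and a list of at most $3k$ paths of $G$, called *strands*. Strands are distinct objects even if they overlap in $G$. Each link $f$ has a designated end $t_f$ and a walk from $t_f$ to its other end, formed by concatenating distinct strands. The *witness set* $W(a)$ of a strand $a$ is the set of links whose walks use $a$. We require the following.

- **(C1)** Each $W(a)$ is nonempty, and its links have a common end.
- **(C2)** The walk of $f$ has a designated strand that is a single edge and has witness set $\{f\}$. The vertex reached by traversing this edge is the *port* $p_f$. The part of the walk from $t_f$ through this edge is the *leg* of $f$.
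- **(C3)** Legs of different links share no strand.

In expressions such as $|Q|$ and $Q\cap S$, the symbol $Q$ stands for its terminal set.

An *incidence* at $v$ is an edge of a strand together with its endpoint $v$. Each link has one *port incidence*, namely its designated edge at its port. All other incidences are *side incidences*. Let $\mathrm{port}_Q(v)$ be the number of links with port $v$, and let $\iota_v(a)\le2$ be the number of side incidences of $a$ at $v$. Define
$$\Phi(Q)=\sum_aH(|W(a)|)\,c(a),\qquad \mathrm{side}_Q(v)=\sum_aH(|W(a)|)\,\iota_v(a).$$
We use the subset constraints of Warme's relaxation [War98], with the potential $\Phi$ as objective:
$$
\begin{aligned}
\min\ &\textstyle\sum_Qx_Q\Phi(Q)\\
&\textstyle\sum_Qx_Q(|Q\cap S|-1)^+\le|S|-1&&\emptyset\ne S\subseteq R,\ \text{with equality for }S=R,\\
&\textstyle\sum_Qx_Q\,\mathrm{port}_Q(v)\le b_v&&v\in V,\\
&\textstyle\sum_Qx_Q\,\mathrm{side}_Q(v)\le\sigma_v&&v\in V,\\
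&x\ge0.
\end{aligned}\tag{LP}
$$
Rounding inflates the use of a strand by the factor $H(|W(a)|)$. This factor is $1$ for port incidences, and the LP forces these to account for nearly all of any large degree budget.

**Lemma 2.1.** *(LP) has value at most $(\ln4+\eta^2)\,\mathrm{opt}\le2\,\mathrm{opt}$. An optimal solution with polynomial support can be found in polynomial time.*

The analysis also uses a description of $T^*$ as a tree on the terminals.

**Lemma 2.2.** *There is a spanning tree $L^*$ on $R$, each of whose edges is assigned a path in $T^*$ between its ends and a port in $V$, such that:*

1. *the costs of the paths sum to at most $2\,\mathrm{opt}$;*
2. *at most $b_v$ edges have port $v$;*
3. *if $j$ edges of $L\subseteq L^*$ have port $v$, then the union of the paths of $L$ has degree at most $j+2$ at $v$.*

Both lemmas are proved in Appendix A.

### 2.2 Link removal after contraction

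As in [GORZ12], we scale the LP solution up to a multiset. Given an integer $N$, a *feasible system* is a multiset $\Gamma$ of trees of links, called *pieces*, such that
$$\sum_{Q\in\Gamma}(|Q\cap S|-1)^+\le N(|S|-1)$$
for every nonempty set $S$ of terminals, with equality for the set of all terminals. A *dummy* piece has one link, no port, and one formal strand without edges.

**Lemma 2.3.** *From the solution $x$ of Lemma 2.1, one can compute in polynomial time a polynomially bounded $N$ and a feasible system $\Gamma_0$. It consists of $\lfloor Nx_Q\rfloor$ copies of each component $Q$ and at most $\eta N$ dummy pieces.*

When links are deleted, a piece splits into the subtrees formed by its remaining links. Deleted links leave all witness sets, and a strand disappears when its witness set becomes empty. By (C1), each remaining strand belongs to exactly one piece.

The following is the matroid theorem of [GORZ12, Theorems 2.1 and 2.2] in our terminology. Appendix B gives the translation.

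**Theorem 2.4** (Goemans, Olver, Rothvoß, Zenklusen). *Given a nonempty feasible system $\Gamma$, one can find in polynomial time sets of links $B_Q$, for $Q\in\Gamma$, such that:*

1. *$|B_Q|=N(|Q|-1)$. After $B_Q$ is deleted, no piece has two terminals in $Q$, and contracting the terminals of $Q$ gives a feasible system.*
2. *Every link lies in exactly $N$ of the sets $B_Q$.*

A *rounding step* chooses $Q\in\Gamma$ uniformly at random, *buys* its strands, deletes $B_Q$ and contracts $Q$. We repeat this until one terminal remains. Strands, walks and ports always refer to the original graph $G$.

For nonnegative weights $g$ on the strands of $\Gamma_0$, define the potential of the current system as
$$\Phi_g=\frac1N\sum_ag(a)\,H(|W(a)|).$$
It never increases, and it is zero at the end.

**Lemma 2.5.** *Condition on any history of the rounding, and let $X$ be the total $g$-weight of the strands bought afterwards. Then $\mathbb E[X]\le\Phi_g$. If $g\le2$, then with $\theta=\eta/(30k^2)$,*
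$$\mathbb E\bigl[(X-(1+\eta)\Phi_g-u)^+\bigr]\le e^{-\theta u}/\theta\qquad\text{for all }u\ge0.$$

The rounding does not depend on $g$. We can therefore apply the lemma both to the costs and to the incidences at every vertex. Lemmas 2.3 and 2.5 are proved in Appendix B.

### 2.3 The algorithm

The *cut relaxation* with costs $c'$ and integer bounds $b'$ minimizes $c'\cdot z$ over $z\in\mathbb R^E_{\ge0}$. It requires $z(\delta(S))\ge1$ for every $S$ separating two terminals, and $z(\delta(v))\le b'_v$ for every $v$.

**Theorem 2.6** (Lau and Singh [LS13]). *If the cut relaxation is feasible, then one can find in polynomial time a Steiner tree with degrees at most $b'_v+3$ whose $c'$-cost is at most twice the value of the relaxation.*

> **Algorithm 1.**
> 1. Solve (LP) and construct $\Gamma_0$.
> 2. Perform rounding steps until one terminal remains. Let $P\subseteq E$ be the union of the bought strands.
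> 3. Put $c'=0$ on $P$ and $c'=c$ elsewhere. Put $b'_v=\lceil(1+11\eta)b_v\rceil+C$. Return the tree given by Theorem 2.6.

The integer $C$ comes from our central technical result.

**Theorem 2.7.** *There is a constant $C=C(\eta)\ge0$ for which the cut relaxation in step 3 has expected value at most $2\eta\,\mathrm{opt}$.*

Lemma 2.5 and a union bound would only give $C=O(\log|V|)$. With constant $C$, some vertices may be overloaded, and a long strand may pass through many of them. The deleted edges must then be replaced, and the replacements may overload further vertices. Section 3 deals with both problems.

**Theorem 2.8.** *For fixed $\varepsilon>0$ and $\eta\le\varepsilon/11$, Algorithm 1 runs in polynomial time. It always returns a Steiner tree with degrees at most $(1+\varepsilon)b_v+O(1)$, and the expected cost of this tree is at most $(\ln4+\varepsilon)\,\mathrm{opt}$.*

*Proof.* The tree $T^*$ is feasible for the relaxation in step 3, so Theorem 2.6 gives the degree bound. Lemma 2.5 with $g=c$ and Lemma 2.1 give $\mathbb E[c(P)]\le(\ln4+\eta^2)\,\mathrm{opt}$. The output $T$ satisfies $c(T)\le c(P)+c'(T)$, and $\mathbb E[c'(T)]\le4\eta\,\mathrm{opt}$ by Theorems 2.6 and 2.7. ∎

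By Markov's inequality, the best of several independent runs costs at most $(\ln4+2\varepsilon)\,\mathrm{opt}$ with high probability.

## 3 Deeper into the structure of repairs

This section proves Theorem 2.7. Its constructions appear only in the analysis, so they may depend on $T^*$. Set
$$\gamma=\frac{\eta^5}{60},\qquad M=\frac{20\,\mathrm{opt}}{\eta^3},\qquad D=6k+\Bigl\lceil\frac1\theta\ln\frac1{\theta\gamma}\Bigr\rceil.$$

Let $N\pi_v$ be the number of links of $\Gamma_0$ with port $v$, so that $\pi_v\le b_v$. Call $v$ a *hub* if $\pi_v\ge1/\gamma$. Hubs have $b_v\ge2$, and hence $(1+\eta)b_v+1\le2b_v$. Let $Z$ be the set of all terminals and hubs.

Repairs will use a multigraph $(Z,\mathcal E)$ with two kinds of edges:

- the edges of $L^*$;
- a *leg edge* $e_f=\{t_f,p_f\}$, possibly a loop, for each link $f$ of $\Gamma_0$ whose port is a hub.

Each $e\in\mathcal E$ has a port $p_e$ and a route in $G$, which is its path in $T^*$ or its leg. Let $\ell(e)$ be the cost of this route.

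We first choose prices for the hubs. They are high enough that most leg edges weigh little more than the price of their port.

**Lemma 3.1.** *There are prices $q_v\ge0$, which vanish at non-hubs, weights $w$ on $\mathcal E$, and a random spanning tree $Y$ of $(Z,\mathcal E)$ with the following properties.*

1. *$w(e)\ge\ell(e)+q_{p_e}$ for all $e$. The tree $Y$ always has minimum $w$-weight, and $w(Y)\le M$.*
2. *For each hub $v$, the expected number of edges of $Y$ with port $v$ is at most $(1+\eta)b_v+1$. Each leg edge lies in $Y$ with probability at most $3/(\eta N)$.*
3. *For a hub $v$, call a link $f$ with port $v$ light if $w(e_f)\le(1+\eta)q_v$. At most $2\eta b_vN$ links with port $v$ are not light.*
4. *The leg edges have total weight at most $NM$.*

*Proof.* By (C3) and Lemma 2.1, $\frac1N\sum_f\ell(e_f)\le2\,\mathrm{opt}$. For a hub $v$, put
$$\varphi_v=\frac1{\eta^2b_vN}\sum_{f:\,p_f=v}\ell(e_f),$$
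and put $\varphi_v=0$ otherwise. Then $\sum_v\varphi_vb_v\le2\,\mathrm{opt}/\eta^2$.

Minimize $\sum_e(\ell(e)+\varphi_{p_e})y_e$ over the spanning tree polytope of $(Z,\mathcal E)$, subject to
$$\sum_{e:\,p_e=v}y_e\le(1+\eta)b_v+1\quad(v\text{ a hub}),\qquad y_e\le\frac3{\eta N}\quad(e\text{ a leg edge}).$$
Define $y^0$ to be $1$ on $L^*$, to be $1/(N\pi_v)$ on the leg edges with port $v\in Z\setminus R$, and to be $0$ elsewhere. This is an average of spanning trees. It has at most $b_v+1$ units with port $v$ and at most $1/N$ on each leg edge, so it is feasible. Its objective value is at most
$$4\,\mathrm{opt}+4\,\mathrm{opt}/\eta^2\le A:=5\,\mathrm{opt}/\eta^2.$$

Let $y$ be optimal. Let $\lambda_v,\mu_e\ge0$ be optimal multipliers for the two families of constraints, extended by zero. Put
$$q_v=\varphi_v+\lambda_v,\qquad w(e)=\ell(e)+q_{p_e}+\mu_e.$$
By LP duality, $y$ minimizes $w$ over the spanning tree polytope. Writing $y$ as a convex combination of spanning trees defines $Y$. All these trees have minimum weight, and property 2 holds.

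Complementary slackness gives
$$\sum_v\lambda_v\bigl((1+\eta)b_v+1\bigr)+\frac3{\eta N}\sum_e\mu_e\ \le\ w\cdot y\ \le\ w\cdot y^0\ \le\ A+\sum_v\lambda_v(b_v+1)+\frac1N\sum_e\mu_e.$$
Hence $\sum_v\lambda_vb_v\le A/\eta$ and $\frac1N\sum_e\mu_e\le A$. It follows that $w(Y)\le2A+2A/\eta\le M$, which completes property 1. Property 4 follows from
$$\frac1N\sum_fw(e_f)\le2\,\mathrm{opt}+\sum_vq_vb_v+A\le2A+A/\eta\le M.$$

Finally, a link $f$ with port $v$ that is not light has $\ell(e_f)>\eta\varphi_v$ or $\mu_{e_f}>0$. By the definition of $\varphi_v$, at most $\eta b_vN$ links are of the first kind. Those of the second kind have $y_{e_f}=3/(\eta N)$, so there are at most $2b_v\cdot\eta N/3$ of them. ∎

For a subgraph $F$ of $G$, let $m(F)$ be the least weight of a subset of $\mathcal E$ whose addition to $F$ connects $Z$. Thus $m(\emptyset)\le M$. The function $m$ does not depend on the random choices of the algorithm.

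Next we extract a forest $F\subseteq P$ as the rounding proceeds. Initially $F=(Z,\emptyset)$. When a non-dummy piece is bought, we take its links one at a time and follow the walk of each link $f$ from $t_f$. Whenever the walk reaches a vertex of the current forest, we consider the part traversed since the previous such vertex.

- If its endpoints lie in the same tree of $F$, we discard it.
- Otherwise, we shorten it to a path with the same first and last edge, and add this path to $F$ as a *segment*.

In both cases, the vertex just reached is now in the tree of $t_f$. In particular, $F$ ends up connecting the two ends of every bought non-dummy link.

The incidences of a segment at its two endpoints are its *tips*. Distinct tips are distinct incidences of bought strands. A vertex is interior to at most one segment, so its degree in $F$ is at most two more than the number of tips at it.

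The *damage* $d(S)$ of a segment $S$ is the decrease in $m(F)$ at the moment $S$ is added. We also assign this damage to both tips of $S$. The damages of all segments sum to at most $M$.

Suppose that a tip of $S$ is the port incidence of a light link $f$ at a hub $v$. Then $S$ joined the trees containing $t_f$ and $v$. The edge $e_f$ would have had the same effect, so
$$d(S)\le w(e_f)\le(1+\eta)q_v.\tag{1}$$

From now on, $F$ denotes the final forest. Damage bounds the cost of breaking a segment, even when later segments are attached to its interior.

**Lemma 3.2.** *Let $\mathcal D$ be a set of segments. Obtain $F'$ from $F$ by deleting the edge of one tip of each $S\in\mathcal D$. Then*
$$m(F')\le m(F)+\sum_{S\in\mathcal D}d(S).$$

*Proof.* Let $S_1,S_2,\dots$ be the segments in order of creation. Define $h(u)=u$ for $u\in Z$. For $u$ interior to $S_i$, choose an endpoint $u'$ of $S_i$ whose tip is not deleted, and put $h(u)=h(u')$. By induction, $u$ is connected to $h(u)\in Z$ in $F'$. It is also connected to $h(u)$ in the growing forest from the moment it appears.

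Let $j_i$ be the pair obtained by applying $h$ to the endpoints of $S_i$. Then $j_1,\dots,j_i$ induce the same partition of $Z$ as $S_1,\dots,S_i$. If $S_i\notin\mathcal D$, then $F'$ connects the pair $j_i$.

Extend $m$ to sets $J$ of pairs in $Z$. Kruskal's algorithm shows that
$$m(J)=\int_0^\infty\Bigl(|Z|-1-\operatorname{rank}\bigl(J\cup\{e\in\mathcal E:w(e)\le\tau\}\bigr)\Bigr)\,d\tau,$$
where the rank is taken in the graphic matroid. Thus $m$ is nonincreasing and supermodular, a fact whose use for Steiner trees goes back to [Zel93].

Start with all the pairs $j_i$, and remove those of $\mathcal D$ in decreasing order of index. When $j_i$ is removed, $j_1,\dots,j_{i-1}$ are still present. By supermodularity, $m$ increases by at most $d(S_i)$. Since $F'$ connects all remaining pairs, the lemma follows. ∎

A *class* at $v$ is a set of incidences at $v$ in $\Gamma_0$, fixed before the rounding. Its *load* is the initial value of $\Phi_g$, where $g(a)\le2$ counts the incidences of $a$ in the class.

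**Lemma 3.3.** *Consider a class of load at most $L$. Among its tips, mark all except the $\lceil(1+\eta)L\rceil+D$ of largest damage. The expected total damage of the marked tips is at most $\gamma$ times the expected total damage of all tips in the class.*

*Proof.* Let $K=\lceil(1+\eta)L\rceil+D$. For $\tau\ge0$, let $n_\tau$ be the number of tips in the class with damage greater than $\tau$. Exactly $(n_\tau-K)^+$ of these are marked.

Damage is determined when a segment is created. We may therefore condition on the history through the first rounding step that creates such a tip. That step creates at most $6k$ tips in the class. The number created later is at most the $g$-weight $X$ bought later. Since $\Phi_g\le L$ at all times, Lemma 2.5 bounds the conditional expectation of $(n_\tau-K)^+$ by $e^{-\theta(D-6k)}/\theta\le\gamma$. Consequently,
$$\mathbb E[(n_\tau-K)^+]\le\gamma\,\mathbb P[n_\tau\ge1]\le\gamma\,\mathbb E[n_\tau].$$
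Integrating over $\tau$ proves the lemma. ∎

### Proof of Theorem 2.7

Apply Lemma 2.5 with $g$ the indicator of the dummy strands. It shows that a dummy piece is bought with probability at most $\eta$. In that event we use $T^*$ as the solution of the cut relaxation, which contributes at most $\eta\,\mathrm{opt}$ to the expectation.

Otherwise, $F$ connects $R$. Each hub $v\notin R$ can be attached by the lightest of its $N\pi_v\ge N/\gamma$ leg edges. Lemma 3.1(4) then gives
$$m(F)\le\gamma M.\tag{2}$$

**Removing the overload.** At each hub $v$ we form two classes.

- The *light class* consists of the port incidences of light links. It has load at most $b_v$. Lemma 3.3 leaves at most $\alpha_v:=\lceil(1+\eta)b_v\rceil+D$ of its tips unmarked.
- All other incidences at $v$ form the second class. By Lemma 3.1(3), its load is at most $2\eta b_v+\sigma_v$. At most $3\eta b_v+O(1)$ of its tips are unmarked.

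At a non-hub $v$, all incidences form one class, of load at most $1/\gamma+\sigma_v$. At most $\eta b_v+O(1)$ of its tips are unmarked.

Let $\Delta$ be the total damage of all marked tips. Each segment has two tips, so Lemma 3.3 gives $\mathbb E[\Delta]\le2\gamma M$.

Root each tree of $F$. Call a tip at $v$ *upper* if its edge joins $v$ to a child. A segment has at most one upper tip, and at most one tip at any vertex is not upper. We will delete only edges of upper tips, so Lemma 3.2 will apply. Begin by deleting the edges of all marked upper tips, and call the resulting forest $F'$.

**Making room for the replacements.** Fix an ordering of $\mathcal E$ by nondecreasing weight. For each outcome of $Y$, let $Y(F')\subseteq Y$ be the edges that Kruskal's algorithm adds to $F'$, in this order, to connect $Z$. As $Y$ is a minimum spanning tree, $w(Y(F'))=m(F')$. Deleting edges from $F'$ can only enlarge $Y(F')$.

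For a hub $v$, let $r_v$ be the expected number of edges of $Y(F')$ with port $v$, where the expectation is over $Y$ alone. Let $\kappa_v$ be the number of undeleted upper tips in the light class at $v$. Initially $\kappa_v\le\alpha_v$. While some hub satisfies
$$\kappa_v+r_v>\alpha_v+4\eta b_v+1,\tag{3}$$
delete from $F'$ the edge of one of these $\kappa_v$ tips, and update all quantities. Such a tip exists because $r_v\le(1+\eta)b_v+1\le\alpha_v$. The procedure therefore ends with (3) false at every hub.

Let $n_v$ be the number of deletions that this procedure makes at $v$, and let $F'$ and $r_v$ now have their final values. Suppose $n_v\ge1$. Just before the last deletion at $v$, we had $\kappa_v\le\alpha_v-n_v+1$. Since $r_v$ never decreases, (3) gives $n_v\le r_v-4\eta b_v$. Together with $r_v\le2b_v$, this yields
$$n_v\le(1-2\eta)r_v,$$
which also holds when $n_v=0$.

Lemma 3.1(1) gives $\sum_vq_vr_v\le m(F')$. By Lemma 3.2, (1) and (2),
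$$
\begin{aligned}
m(F')&\le\gamma M+\Delta+(1+\eta)\sum_vq_vn_v\\
&\le\gamma M+\Delta+(1+\eta)(1-2\eta)\,m(F')\\
&\le\gamma M+\Delta+(1-\eta)\,m(F').
\end{aligned}
$$
Thus $m(F')\le(\gamma M+\Delta)/\eta$. This bound has expectation at most $3\gamma M/\eta=\eta\,\mathrm{opt}$.

**The fractional solution.** For each outcome of $Y$, the union of $F'$ and the routes of $Y(F')$ connects all terminals. Let $z$ be the expectation, over $Y$, of the indicator vector of this union. Then $z$ satisfies all cut constraints. Since $F'\subseteq P$ and $\ell\le w$, we have $c'\cdot z\le m(F')$.

It remains to bound the degrees. By Lemma 3.1(2) and (C3), the side incidences of the legs used contribute at most $3\sigma_v/\eta=3\eta b_v+O(1)$ to $z(\delta(v))$. At a hub $v$, the contributions are as follows.

| Source | Upper bound |
|---|---|
| Upper tips in the light class, and ports of $Y(F')$ | $\kappa_v+r_v\le(1+5\eta)b_v+O(1)$ |
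| Upper tips in the second class | $3\eta b_v+O(1)$ |
| Other edges of $F'$ | $3$ |
| Other edges of $T^*$, by Lemma 2.2(3) | $2$ |
| Side incidences of legs | $3\eta b_v+O(1)$ |

They sum to $(1+11\eta)b_v+O(1)$. At a non-hub, $F'$ contributes at most $\eta b_v+O(1)$, the edges of $T^*$ at most $b_v$, and the legs at most $3\eta b_v+O(1)$. Hence $z$ is feasible for a suitable constant $C$. Adding the contribution of the dummy event gives the bound $2\eta\,\mathrm{opt}$. ∎

## Appendix A. Proofs for Section 2.1

We may assume that all leaves of $T^*$ are terminals. Root $T^*$ at a terminal $r$. Each non-terminal independently chooses one of its child edges uniformly at random, and we call this edge *preferred*. Following preferred edges downward from a vertex $v$ leads to a terminal $\bar v$. If $v$ is a terminal, then $\bar v=v$.

For a terminal $t\ne r$, walk upward through preferred edges as long as possible, and then through one more edge. This is the leg of a link $f_t$, and its last vertex $p$ is the port. The link joins $t$ to $\bar p$. Its path consists of the leg followed by the preferred path from $p$ to $\bar p$.

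The legs partition $E(T^*)$. Contracting the preferred edges shows that the links form a spanning tree on $R$, which we root at $r$. Let $\omega(e)$ be the number of links whose paths contain the edge $e$. The next claim extends a calculation of [BGRS13] from binary trees to arbitrary degrees.

**Claim A.1.** *For every edge $e$ of $T^*$, we have $\mathbb E[\omega(e)]\le2$ and $\mathbb E[H(\omega(e))]\le\ln4$.*

*Proof.* To compute $\omega(e)$, start at $e$ with count $1$. While the current edge is preferred by its upper endpoint $u$, add $d-1$ to the count, where $d$ is the number of children of $u$, and move to the parent edge of $u$.

Let $\psi$ be $H$ or the identity, and put $\Psi(j)=\sum_{i\ge0}2^{-i-1}\psi(j+i)$. The function $\Psi$ is concave, and
$$\Psi(j+1)-\Psi(j)=\Psi(j)-\psi(j)\ge0.$$
Hence $\Psi(j+d-1)\le\Psi(j)+(d-1)(\Psi(j)-\psi(j))$, which rearranges to
$$\Bigl(1-\frac1d\Bigr)\psi(j)+\frac1d\,\Psi(j+d-1)\le\Psi(j).$$
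By induction on the distance from the root, if the current count is $j$, then the expected value of $\psi$ at the final count is at most $\Psi(j)$. Finally, $\Psi(1)$ equals $2$ for the identity and $\ln4$ for $H$. ∎

*Proof of Lemma 2.2.* By Claim A.1, some choice of preferred edges has $\sum_e\omega(e)c(e)\le2\,\mathrm{opt}$. Let $L^*$ consist of its links. The links with port $v$ correspond to the non-preferred child edges of $v$, and each such edge lies only on the path of its own link. At most two other edges meet $v$, namely its parent edge and its preferred child edge. ∎

*Proof of Lemma 2.1.* We partition the random links into groups. Choose an offset $i\in\{0,\dots,s-1\}$ uniformly and independently. For each terminal $t$, consider the links joining $t$ to its children in the tree of links. Their ports lie on the preferred path ending at $t$. Order these links from the highest port to the lowest, and cut the list into batches of size $s$, the last possibly smaller.

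The first batch joins the group of $f_t$, unless $t=r$ or the depth of $t$ in the tree of links is congruent to $i$ modulo $s$. In those cases it starts a new group. Every later batch also starts a new group. Each group is a subtree whose links occupy at most $s$ levels, so it has at most $s+\dots+s^s\le k$ links.

The paths of a group form a subtree of $T^*$ whose branch vertices are ports. Cut this subtree at the group's terminals and at both ends of the last edge of each leg. This gives at most $3k$ strands. All links that use a given edge on the leg of $f_t$ are incident to $t$, so (C1) holds. Conditions (C2) and (C3) hold by construction. Thus each group is a component.

The groups partition a spanning tree on $R$ into subtrees, so they satisfy the subset constraints. They have at most $b_v$ ports at $v$. Let $x_Q$ be the probability that $Q$ occurs as a group. It remains to check the objective and the side constraints.

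For an edge $e$, let $\chi(e)$ be the sum of $H(|W(a)|)$ over all strands $a$, in all groups, that contain $e$. If $e$ lies on the leg of $f_t$, then the links using it are $f_t$ and the first $\omega(e)-1$ links in the list of $t$. These meet at most $(\omega(e)-1)/s$ batches after the first. Therefore
$$\chi(e)\le H\bigl(\min\{\omega(e),s+1\}\bigr)+\mathbf 1[\operatorname{depth}(t)\equiv i]+\frac{H(s)}s\,(\omega(e)-1).\tag{4}$$
Claim A.1 gives $\mathbb E[\chi(e)]\le\ln4+(1+H(s))/s\le\ln4+\eta^2$. This bounds the objective.

Side incidences at $v$ arise only from its parent edge $e_1$ and its preferred child edge $e_2$, when these exist. We have $\mathbb E[\omega(e_1)-1]\le1$ and $\omega(e_2)\le\omega(e_1)+b_v-1$. By (4),
$$\mathbb E[\chi(e_1)+\chi(e_2)]\le4+2H(s)+\frac{H(s)}s(b_v+1)\le\sigma_v.$$

To solve (LP), enumerate the $|V|^{O(k)}$ *skeletons*. A skeleton specifies everything about a component except the interiors of its non-designated strands. Give each skeleton a variable, and give each of these strands a flow of that value between its endpoints. The objective and the degree constraints are linear in these variables, with incidences at $v$ counted by the flow entering and leaving $v$.

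The resulting program has polynomially many variables, and every solution of (LP) yields a solution of it with the same value. The slack of the subset constraints is submodular on the sets containing any fixed terminal. Hence these constraints can be separated, and the program solved, in polynomial time [Sch03].

Decompose each flow into paths and discard its cycles. For each skeleton, lay out the paths of each strand along an interval whose length is the skeleton's variable, and take the common refinement. This gives an optimal solution of (LP) with polynomial support. ∎

## Appendix B. Proofs for Section 2.2

*Proof of Lemma 2.3.* Let $N=\lceil k\,|\operatorname{supp}x|/\eta\rceil$, and take $\lfloor Nx_Q\rfloor$ copies of each $Q$. All subset inequalities hold with integer slack. The slack of $R$ is at most $k\,|\operatorname{supp}x|\le\eta N$.

Singletons are tight, and by submodularity the union of two intersecting tight sets is tight. The maximal tight sets therefore partition $R$. They can be found by submodular minimization. While $R$ is not tight, add a dummy piece joining two different parts. This keeps all inequalities valid and reduces the slack of $R$ by one. ∎

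*Derivation of Theorem 2.4.* In each piece, give every terminal a private non-terminal twin adjacent to it, and let the links join the twins. The result is a feasible blowup graph in the sense of [GORZ12]. The links form a *splitting set*, that is, a minimal edge set whose removal separates all terminals.

Consider the minimal sets of links whose removal restores feasibility after $N$ copies of $Q$ are added. It is shown in [GORZ12] that they are the bases of a matroid of rank $N(|Q|-1)$, whose rank function can be computed by submodular minimization. For such a basis, the constraints for the sets $S\supseteq Q$ give property 1.

Theorem 2.2 of [GORZ12] provides a distribution on the bases for each $Q$ such that, for uniform $Q$, every link is removed with probability at least $N/|\Gamma|$. The ranks sum to $N$ times the number of links, so equality holds for every link.

These distributions give a common fractional base of two matroids. One is the direct sum of the matroids above. The other is the partition matroid that allows $N$ copies of each link. By the matroid intersection theorem [Sch03], a common base exists and can be found in polynomial time. It gives the sets $B_Q$. ∎

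*Proof of Lemma 2.5.* Consider one rounding step, conditioned on the past. Let $\xi$ be the weight bought, and let $\zeta$ be the decrease in $\Phi_g$. Each remaining strand belongs to one piece, so
$$\mathbb E[\xi]=\frac1{|\Gamma|}\sum_ag(a),$$
where the sum runs over the remaining strands. Each link is deleted with probability $N/|\Gamma|$, and $H(j)-H(j-i)\ge i/j$. Thus
$$\mathbb E[\zeta]\ge\frac1N\sum_ag(a)\,\frac{\mathbb E\,|W(a)\cap B_Q|}{|W(a)|}=\mathbb E[\xi].$$
The decreases over all remaining steps sum to $\Phi_g$, which proves the first assertion. This is the potential argument of [GORZ12].

Now suppose that $g\le2$. Then $\xi\le6k$. At most $Nk$ links are deleted, and each lies in at most $3k$ witness sets, so $\zeta\le6k^2$. Put $U=\xi-(1+\eta)\zeta$. We have $\theta|U|\le1$ and $U^2\le\xi^2+4\zeta^2\le6k^2(\xi+4\zeta)$. Using $e^z\le1+z+z^2$ for $|z|\le1$, we get
$$\mathbb E[e^{\theta U}]\le1-\theta\eta\,\mathbb E[\zeta]+30k^2\theta^2\,\mathbb E[\zeta]=1.$$
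Applying this to each of the at most $|R|-1$ remaining steps gives $\mathbb E[e^{\theta(X-(1+\eta)\Phi_g)}]\le1$. The second assertion follows from $z^+\le e^{\theta z}/\theta$. ∎
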